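# ON THE SHINTANI ZETA FUNCTION FOR THE SPACE OF CUBES AND ITS OUTER FORMS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Every cubic étale algebra over a number field defines a form of the $D_4$ prehomogeneous vector space. We prove one principal part formula for the adjusted zeta functions of all these forms, including the split form. We also show that the unadjusted zeta function continues to the whole plane for every test function if and only if the algebra is a field. In the split case it has, in general, the natural boundary $\operatorname{Re}(s)=2$.

## Introduction

We work over a number field $k$ and fix a cubic étale algebra $E=E_1\times\dots\times E_r$, where $E_j$ is a field of degree $n_j$ over $k$ and $n_1\le\dots\le n_r$. The group $\mathrm{GL}(1)\times\mathrm{GL}(2)_E$ acts on an eight dimensional space $V$, a form of the $D_4$ case of [13]. This is the space of binary tri-Hermitian forms if $r=1$, of pairs of binary Hermitian forms if $r=2$, and the split space $k^2\otimes k^2\otimes k^2$ of cubes if $r=3$.

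Yukie determined the principal part of the zeta function for $r=1$ in [15]. For $r=2$ he did so after adding adjusting terms, without proving that these terms continue meromorphically [16]. Taniguchi [11] treated pairs of elements of a quaternion division algebra, and noted that the split case remained open. Suzuki and Wakatsuki [10] allow the split space, but twist by cusp forms. Over $\mathbb Q$, closely related Dirichlet series were studied by Mizuno [8], using Rankin–Selberg convolutions, and by Wen [12].

We prove two theorems. Theorem (3.2) is a principal part formula for every $E$ and every character. For $r=1$ it is Theorem (3.6) of [15], and for $r=2$ it is a version of the main theorem of [16]. For $r=3$ it settles the split case, where a pole of order four appears. Theorem (4.1) shows that for $r=2,3$ the adjustment cannot be removed: the unadjusted zeta function continues to $\operatorname{Re}(s)>2$, and in general to no larger half plane.

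In §1 we decompose the set of rational points. In §2 we define the zeta function and its adjusting terms, a device which goes back to Shintani [9] and Yukie [14]. In place of the smoothed Eisenstein series we use Arthur's truncation [1], which Levy [6] applied to the Poisson summation formula. The computation in §3 stays short because, in the split case, we take truncation parameters which are distinct and satisfy the triangle inequalities. In §4 we study the adjusting terms.

Let $\mathbb A$ be the adeles of $k$ and $\mathbb A^1$ the ideles of absolute value one. We put $\mathbb A_E=\prod\mathbb A_{E_j}$ and $\mathbb A^1_E=\prod \mathbb A^1_{E_j}$, and write $|\ |_j$ for the absolute value on $\mathbb A_{E_j}^\times$. For $\lambda>0$, $\underline\lambda$ is the idele of absolute value $\lambda$ whose finite components are $1$ and whose infinite components are equal and positive. For $h\in\mathbb R^r$ we define $\underline{e^h}\in\mathbb A_E^\times$ in the same way in each factor, and put $\bar h=\sum h_j$. Idele class characters are unitary and trivial on these elements. Additive quotients such as $\mathbb A/k$, and norm one idele class groups, have volume one, and $d^\times(\underline\lambda t)=d^\times\lambda\,d^\times t$.

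Let $\|\ \|$ be the standard norm on $\mathbb A_{E_j}^2$, so that $\|t\xi\|=|t|_j\|\xi\|$. For $u\in\mathbb A_E$ we put $\ell_j=\ell_j(u)=\log\|(1,u_j)\|\ge0$. The letters $C,\epsilon$ denote positive constants which may vary.

## §1 The space of cubes and its outer forms

Let $\sigma_1,\sigma_2,\sigma_3$ be the $k$-homomorphisms $E\to\bar k$, ordered compatibly with the factors. The Galois group acts on $\bar k^2\otimes\bar k^2\otimes\bar k^2$ through the coefficients, and permutes the three slots as it permutes the $\sigma_i$. Let $V$ be the fixed space. An element $g=(t_0,g_E)=(t_0,g_1,\dots,g_r)$ of $G=\mathrm{GL}(1)\times\mathrm{GL}(2)_E$ acts by $t_0\,g_E^{\sigma_1}\otimes g_E^{\sigma_2}\otimes g_E^{\sigma_3}$. We put $\nu(g)=t_0^2\,\mathrm N(\det g_E)$.

Let $f_1,f_2$ be the standard basis and $e_{ijl}=f_i\otimes f_j\otimes f_l$. We write $x=(a,b,c,d)\in k\times E\times E\times k$. Here $a=x_{111}$, $d=x_{222}$, the conjugates of $b$ are $x_{211},x_{121},x_{112}$, and those of $c$ are $x_{122},x_{212},x_{221}$. Put $u^\#=\mathrm N(u)/u$, $u\times b=(u+b)^\#-u^\#-b^\#$, and
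$$t=(t_0,\operatorname{diag}(t_1,t_2)),\qquad n(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad \tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then
$$\begin{aligned}tx&=t_0\big(\mathrm N(t_1)a,\ t_1^\#t_2b,\ t_1t_2^\#c,\ \mathrm N(t_2)d\big),\\ n(u)x&=\big(a,\ b+au,\ c+u\times b+au^\#,\ d+\operatorname{Tr}(uc+u^\#b)+a\mathrm N(u)\big).\end{aligned}\tag{1.1}$$

Slicing $x$ along a slot gives a pencil of $2\times2$ matrices, whose determinant is a binary quadratic form. The three forms have the same discriminant $\Delta(x)$, and their leading coefficients are the conjugates of $ac-b^\#$. Let $V^{\rm st}\subset V_k$ be defined by $\Delta(x)\ne0$ if $r=1$. If $r\ge2$, define it by the condition that $\Delta(x)$ is a square in no $E_j$.

Let $B$ be the lower triangular Borel subgroup and $M_4$ the diagonal torus of $G$. We define sets $Y_i\subset V_k$ and groups $H_i\subset G_k$.

* $Y_1=\{(0,0,c,d)\mid c\in E^\times\}$, $Y_2=\{(0,0,0,d)\mid d\neq0\}$, and $H_1=H_2=B_k$.
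* If $n_j=1$, write $V=k^2\otimes W_j$ with $k^2$ in the $j$-th slot. Thus $W_j$ consists of $2\times2$ matrices, Hermitian if $r=2$. Let $Y_{3j}=\{f_2\otimes y\mid\det y\ne0\}$, and let $H_{3j}$ be the subgroup where $g_j$ is lower triangular.
* If $r\ge2$, let $Y_4=\{be_{211}+ce_{122}\mid b,c\in k^\times\}$ and $H_4=\langle M_{4k},\tau\rangle$.
* If $r=2$, identify $\xi\in E_2^2$ with $\xi\otimes f_1\otimes f_2+\bar\xi\otimes f_2\otimes f_1$. A $k$-basis of $E_2$ also identifies $\xi$ with a $2\times2$ matrix over $k$. Let $Y_5\cong\mathrm{GL}(2)_k$ be the set of invertible $\xi$. Let $H_5=\langle M_{5k},\tau\rangle$, where $M_5$ is the subgroup where $g_2$ is diagonal.

**Proposition (1.2)** *The set $V_k$ is the disjoint union of $\{0\}$, $V^{\rm st}$ and the sets $S_i=G_kY_i$. Moreover $S_i\cong G_k\times_{H_i}Y_i$.*

*Proof.* We use the classical list of orbits over $\bar k$ [3, Chapter 14]. A non-zero tensor with $\Delta=0$ is decomposable, or is the product of a vector in one slot and a matrix of rank two, or lies in the orbit of $e_{122}+e_{212}+e_{221}$.

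In the first case it determines a line in each slot. The same holds in the third case, through the double roots of the three quadratic forms. In the second case it determines a slot and a line in that slot. If $x$ is rational these data are Galois invariant, so $G_k$ moves the lines to $\bar kf_2$. The rational tensors of the three types with these lines form $Y_2$, $Y_{3j}$, $Y_1$ respectively.

A tensor with $\Delta\neq0$ is uniquely a sum of two decomposable tensors, whose lines in each slot are distinct and correspond to the roots of the quadratic form. Suppose $r\ge2$. The first slot shows that the Galois group permutes the summands as it permutes $\pm\sqrt\Delta$. If $\sqrt\Delta\in k$, both summands are rational, and $x$ can be moved into $Y_4$. If $r=2$ and $k(\sqrt\Delta)=E_2$, move the two lines in the second slot to those of $f_1,f_2$. Conjugation exchanges both the summands and the last two slots, so $x\in Y_5$.

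Finally, an element of $G_k$ taking a point of $Y_i$ into $Y_i$ preserves the configuration of lines, and so belongs to $H_i$. Q.E.D.

## §2 The zeta function and the truncation

Let $G^0_{\mathbb A}$ be defined by $|t_0|=|\det g_j|_j=1$, and let $K$ be its standard maximal compact subgroup. Put $t(h)=\operatorname{diag}(\underline{e^h},\underline{e^{-h}})$. A diagonal element of $G^0_{\mathbb A}$ is $t=t(h)t'$, where $t'$ has entries of absolute value one. We use the measures $dt=dh\,d^\times t'$ and
$$dg=e^{-2\bar h}d\kappa\,dt\,du\quad(g=\kappa tn(u)),$$
where $K$ has volume one. In the coordinates $g=\kappa n(u)t$, this is $d\kappa\,du\,dt$. The volume of $G^0_{\mathbb A}/G_k$ is $\mathfrak V=\prod_jZ_{E_j}(2)/\operatorname{Res}_{s=1}Z_{E_j}(s)$, where $Z_{E_j}$ is the completed Dedekind zeta function. This quotient is covered by a Siegel set contained in $\Omega\{t(h)\mid h_j\ge-C\}$ with $\Omega$ compact.

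Let $\omega(g)=\omega_1(t_0)\omega_2(\det g_E)$, where $\omega_1$ and $\omega_2=(\omega_{2j})$ are idele class characters of $k$ and $E$. Let $\Phi\in\mathscr S(V_{\mathbb A})$. Averaging over $K$ does not change the zeta function $Z$ defined below. So, as in [15], **we assume throughout that** $\Phi(\kappa x)=\omega(\kappa)^{-1}\Phi(x)$ for $\kappa\in K$. Put $\Phi_\lambda(x)=\Phi(\underline\lambda x)$ and $\Theta_S(\Phi,g)=\sum_{x\in S}\Phi(gx)$.

The Fourier transform $\widehat\Phi$ is taken with respect to a non-trivial character $\psi$ of $\mathbb A/k$ and the pairing $ad'+da'+\operatorname{Tr}(bc'+cb')$. The contragredient of $g$ is $g^\iota=(t_0^{-1},\tau\,{}^tg_E^{-1}\tau)$. The pair $(\widehat\Phi,\omega^{-1})$ satisfies our assumption, and $\widehat{\widehat\Phi}=\Phi$ because $\Phi$ is even.

We use the following standard facts [14, §1.2]. The translates of a Schwartz–Bruhat function by a compact set of invertible linear maps have a common Schwartz–Bruhat majorant, which is a product of functions of the coordinates. For $\Psi\in\mathscr S(\mathbb A)$ and $N\ge1$,
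$$\sum_{x\in k}|\Psi(tx)|\ll1+|t|^{-1},\qquad\sum_{x\in k^\times}|\Psi(tx)|\ll|t|^{-N}.\tag{2.1}$$

For $r\ge2$, let $\delta_4=1$ if $\omega=\chi\circ\nu$ for an idele class character $\chi$, and $\delta_4=0$ otherwise. Put
$$\varphi=\ell_2+2m\quad(r=2),\qquad\varphi=\ell_2\ell_3-m^2\quad(r=3).$$

**Definition (2.2)** *Let*
$$\begin{aligned}J(\Phi,\omega)&=\int_{G^0_{\mathbb A}/G_k}\omega(g)\Theta_{V^{\rm st}}(\Phi,g)\,dg,\\
J_4(\Phi,\omega)&=\frac{\delta_4}2\int_{\mathbb R\times(\mathbb A^1)^2\times\mathbb A_E}\chi(bc)\,\Phi\big(n(u)(\underline{e^m}be_{211}+\underline{e^{-m}}ce_{122})\big)\,\varphi\;dm\,d^\times b\,d^\times c\,du,\\
J_5(\Phi,\omega)&=\frac{\delta_4}2\int_{\mathrm{GL}(2)^0_{\mathbb A}\times\mathbb A_{E_2}}\chi(\det\xi)\,\Phi(n(u)\xi)\,\ell_2\;d\xi\,du,\end{aligned}$$
*with $J_i=0$ if $Y_i$ is not defined. Let $Z,A_4,A_5$ be the integrals $\int_0^\infty\lambda^s(\cdot)(\Phi_\lambda,\omega)\,d^\times\lambda$ of $J,J_4,J_5$. We call $Z$ the zeta function and $Z_{\rm ad}=Z+A_4+A_5$ the adjusted zeta function. The part $\lambda\ge1$ of $Z_{\rm ad}$ is denoted by $Z_{\rm ad,+}$.*

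For $\xi\in\mathrm{GL}(2)^0_{\mathbb A}$, let $\|\xi\|=\|\xi^{-1}\|$ be the product of the local operator norms.

**Lemma (2.3)** *These integrals converge absolutely, the Mellin transforms for large $\operatorname{Re}(s)$. This remains true if the weights in $J_4,J_5$ are replaced by $(1+|m|+\bar\ell)^2$ and $1+\ell_2+\log\|\xi\|$. In particular, $Z_{\rm ad,+}$ is entire.*

*Proof.* Let $|\ |_\infty$ be a norm on $V_k\otimes_{\mathbb Q}\mathbb R$. On the Siegel set only points $x$ of a fixed lattice contribute to $Z$, and the integral over $\lambda$ is $\ll|t(h)x|_\infty^{-[k:\mathbb Q]\operatorname{Re}(s)}$.

Let $x\in V^{\rm st}$. If $r=1$, then $(a,b)\ne0$. If $r\ge2$, every component of $ac-b^\#$ is non-zero, and $t(h)$ multiplies $ac-b^\#$ by $\underline{e^{2h}}$. In both cases $|t(h)x|_\infty\gg e^{\epsilon\max h_j}$. Also $|t(h)x|_\infty\gg e^{-C\max h_j}|x|_\infty$. These two bounds prove the convergence of $Z$.

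Let $r\ge2$. Write $E=k\times E'$, $u=(u_1,u')$, and
$$R_4\Phi(b,w,c)=\int_{\mathbb A}\Phi(be_{211}+w^{\sigma_2}e_{221}+w^{\sigma_3}e_{212}+ce_{122}+ye_{222})\,dy.$$
By (1.1), with $m=\frac12\log|b/c|$,
$$A_4=\frac{\delta_4}4\int_{(\mathbb A^\times)^2\times\mathbb A_{E'}}\chi(bc)|b|^{s/2}|c|^{s/2-1}R_4\Phi(b,bu',c)\,\varphi\;d^\times b\,d^\times c\,du'.\tag{2.4}$$
In $A_5$ we have $n(u)\xi=\xi+\operatorname{Tr}_{E_2/k}(u\xi)\otimes f_2\otimes f_2$. With weight $1$, the substitutions $w=bu'$ and $w=\operatorname{Tr}(u\xi)$ turn $A_4$ and $A_5$ into Tate and Godement–Jacquet integrals, convergent for $\operatorname{Re}(s)>6$.

If $x$ is the argument of $\Phi$, then $bc\cdot u$, respectively $\det(\underline\lambda\xi)\cdot u$, is a polynomial in $x$. Hence $e^{\ell_j}$, $e^{|m|}$ and $\|\xi\|$ are $\ll\lambda^{-C}(1+|x|_\infty)^{C'}$ on the support of $\Phi$. So the weights only shift the half plane of convergence.

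Finally, there is a Schwartz–Bruhat function $\Psi$ with $|\Phi|\le\Psi_\lambda$ for all $\lambda\in[1,2]$. Thus $J,J_4,J_5$ themselves converge. Q.E.D.

Let $T=R\theta$, where $R\to\infty$ and
$$\theta=1\ \ (r=1),\qquad\theta=(1,2)\ \ (r=2),\qquad\theta\text{ is a permutation of }(2,3,4)\ \ (r=3).$$
Let $F_j(g)=1$ if $\|g_j\xi\|\ge e^{-T_j}$ for all non-zero $\xi\in E_j^2$, and $F_j(g)=0$ otherwise. The function $F=\prod F_j$ is left $K$-invariant and right $G_k$-invariant, and tends to $1$ pointwise. Also $F(g^\iota)=F(g)$, since $g_j^\iota$ is the conjugate of $g_j/\det g_j$ by $\operatorname{diag}(1,-1)$.

**Lemma (2.5)** *Let $R$ be large.*

(1) *On the Siegel set, $F_j=0$ exactly when $h_j>T_j$. The integral of $(1-F_j)\chi'(\det g_j)$ over $g_j$ modulo rational points is $\frac12e^{-2T_j}$ if the character $\chi'$ is trivial, and $0$ otherwise.*

(2) *The function $\phi_j(h_j)=\int_{\mathbb A_E/E}F_j(tn(u))\,du$ is $0$ for $h_j>T_j$, is $1$ for $|h_j|\le T_j$, and is $1+O(e^{-2T_j})$ for $h_j<-T_j$.*

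(3) *$F_j(n(u)t)$ is at most the characteristic function of $-T_j-\ell_j\le h_j\le T_j$, with equality if $\ell_j\le T_j-C$.*

*Proof.* We have $\|g_jf_2\|=e^{-h_j}$, and $\|g_j\xi\|\|g_j\xi'\|\ge1$ for independent rational vectors $\xi,\xi'$. So at most one line violates the condition defining $F_j$. This and unfolding give (1).

For $h_j\le T_j$, unfolding the lines spanned by $n(\beta)f_1$, $\beta\in E_j$, gives
$$1-\phi_j(h_j)=e^{2h_j}\operatorname{vol}\{u\in\mathbb A_{E_j}\mid\|(1,u)\|<e^{-T_j-h_j}\}.$$
The volume of $\{\|(1,u)\|<X\}$ is zero for $X\le1$. It is $O(X^2)$ by the Wiener–Ikehara theorem, because $\int\|(1,u)\|^{-1-s}du=Z_{E_j}(s)/Z_{E_j}(s+1)$. This proves (2).

The inequalities in (3) are the conditions for $\xi=f_1,f_2$. For the other lines $\|t\xi\|\ge e^{|h_j|}\ge1$, and so $\|n(u)t\xi\|\gg e^{-\ell_j}$. Q.E.D.

By (1), $F$ has compact support modulo $G_k$. For a $G_k$-invariant set $S$, put
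$$I_S(\Phi,\omega)=\int_{G^0_{\mathbb A}/G_k}\omega(g)F(g)\Theta_S(\Phi,g)\,dg.$$
The Poisson summation formula gives
$$I_{V_k}(\Phi,\omega)=I_{V_k}(\widehat\Phi,\omega^{-1}).\tag{2.6}$$
Suppose a function of $R$ has the form $\sum_{\beta\ge0}p_\beta(R)e^{\beta R}+o(1)$, with finitely many polynomials $p_\beta$. Then $p_0(0)$ is uniquely determined, and we denote it by $\operatorname{CT}$. If $r=3$, $\operatorname{CT}$ denotes the mean of these values over the six choices of $\theta$.

## §3 The principal part formula

For $n_j=1$, let $G'$ be $G$ with the factor $\mathrm{GL}(2)_{E_j}$ omitted, and put
$$\vartheta_j(\lambda)=\int_{G'^0_{\mathbb A}/G'_k}\omega(g')\Theta_{Y_{3j}}(\Phi_\lambda,g')\,dg'.$$

**Definition (3.1)** (1) *With $R_1\Phi(c)=\int_{\mathbb A}\Phi(0,0,c,y)\,dy$ and $z\in\mathbb C^r$, let*
$$\Sigma_1(z)=\int_{\mathbb A_E^\times}\omega_2(c)R_1\Phi(c)\prod_j|c_j|_j^{1+z_j}\,d^\times c,$$
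$$\Sigma_2(s)=\int_{\mathbb A^\times}\omega_1(y)\Phi(0,0,0,y)|y|^s\,d^\times y,\qquad\Sigma_{3j}(s)=\int_0^\infty\lambda^s\vartheta_j(\lambda)\,d^\times\lambda.$$

(2) *Each of the following symbols is $1$ if its condition holds, and $0$ otherwise:*
$$\begin{aligned}&\delta_\#:\ \omega=1;&&\delta_1:\ \omega_1=\omega_2|_{\mathbb A^\times},\ \ \omega_2^2=\omega_2\circ\mathrm N;\\&\delta_2:\ \omega_2=1,\ \ \omega_1\circ\mathrm N=1;\qquad&&\delta_{3j}:\ \omega_1=\omega_{2j}=1.\end{aligned}$$

(3) *With $\partial_j=\partial/\partial z_j$, let $\mathcal D$ be, for $r=1,2,3$ respectively,*
$$\partial_1,\qquad\tfrac12\partial_1\partial_2+\tfrac18\partial_2^2,\qquad\tfrac14\partial_1\partial_2\partial_3+\tfrac1{16}\sum_{i\ne j}\partial_i^2\partial_j-\tfrac1{24}\sum_i\partial_i^3.$$

Here $\Sigma_1,\Sigma_2$ are Tate integrals, and $\Sigma_{3j}$ is the zeta function of $W_j$. We will see that $z_1\cdots z_r\Sigma_1(z)$ is holomorphic at $0$, and that $\Sigma_{3j}$ is meromorphic with a pole of order at most $r-1$ at $s=2$. Put
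$$\begin{aligned}\Pi(\Phi,\omega,s)={}&\frac{\delta_\#\mathfrak V\Phi(0)}s+\delta_1\,\mathcal D\left[\frac{z_1\cdots z_r\Sigma_1(z)}{s-4-\sum n_jz_j}\right]_{z=0}\\&+\operatorname*{Res}_{w=0}\frac1{s-2-w}\Bigg(\frac{\delta_2\Sigma_2(2+w)}{w^r}+\sum_{n_j=1}\frac{\delta_{3j}\Sigma_{3j}(2+w)}w\Bigg).\end{aligned}$$
This is a rational function of $s$.

**Theorem (3.2)** *For every cubic étale algebra $E$,*
$$\begin{aligned}Z_{\rm ad}(\Phi,\omega,s)={}&Z_{\rm ad,+}(\Phi,\omega,s)+Z_{\rm ad,+}(\widehat\Phi,\omega^{-1},8-s)\\&-\Pi(\Phi,\omega,s)-\Pi(\widehat\Phi,\omega^{-1},8-s).\end{aligned}$$
*Thus $Z_{\rm ad}(\Phi,\omega,s)=Z_{\rm ad}(\widehat\Phi,\omega^{-1},8-s)$. This function is holomorphic except for possible poles at $s=0,2,4,6,8$, of orders at most $1,r,r+1,r,1$ respectively.*

*Proof.* We compute the constant term of (2.6) using Proposition (1.2). By dominated convergence, $\{0\}$ contributes $\delta_\#\mathfrak V\Phi(0)$ and $V^{\rm st}$ contributes $J(\Phi,\omega)$. We write $I_i$ for $I_{S_i}(\Phi,\omega)$.

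**Proposition (3.3)** $\operatorname{CT}I_1=\delta_1\mathcal D[z_1\cdots z_r\Sigma_1(z)]_{z=0}$.

*Proof.* Unfold to $B$. Put $\gamma=t_0t_1t_2^\#$, $\gamma'=t_0\mathrm N(t_2)$ and $y_j=n_j\bar h-2h_j$. Then
$$|\gamma_j|_j=e^{-y_j},\qquad|\gamma'|=e^{-\bar y},\qquad\bar y=\bar h,\qquad dh=2^{1-r}dy.$$
Let $\widetilde\Phi$ be the Fourier transform of $\Phi(0,0,c,d)$ in $d$. Poisson summation gives
$$e^{-2\bar h}\Theta_{Y_1}(\Phi,tn(u))=e^{-\bar y}\sum_{c\in E^\times}\sum_{\alpha\in k}\widetilde\Phi(\gamma c,\alpha/\gamma')\,\psi(-\alpha\operatorname{Tr}(uc)).$$
By (2.1), the part $\alpha\ne0$ is $\ll\prod e^{(N_j-2)y_j}$ for any $N_j\ge1$. Taking $N_j=1$ or $3$, it is $\ll e^{-\sum|y_j|}$. By dominated convergence, its contribution tends to its integral with $F=1$. That integral vanishes on integrating over $u$.

In the part $\alpha=0$, use $\gamma$ in place of $t_1$ as a variable. The integrals over the norm one parts of $t_0,t_2$ give $\delta_1$, and we obtain
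$$\delta_12^{1-r}\int\vartheta(y)\prod_j\phi_j(h_j)\,dy,\qquad\vartheta(y)=e^{-\bar y}\int_{\mathbb A_E^1}\omega_2(c)R_1\Phi(\underline{e^{-y}}c)\,d^\times c.$$

Let $\mu=\partial^r\vartheta/\partial y_1\cdots\partial y_r$. Write $\vartheta$ as the integral of a theta series over $\mathbb A_E^1/E^\times$. It decreases rapidly, with its derivatives, in the variables $y_j<0$. In each variable $y_j\ge0$, Poisson summation in $c_j$ gives a term independent of $y_j$ and terms which are $O(e^{-y_j})$ with their derivatives. Therefore
$$\mu(y)\ll e^{-\sum|y_j|},\qquad\vartheta(y)=\int_{y'\le y}\mu(y')\,dy',\qquad\int\mu(y)e^{-z\cdot y}dy=z_1\cdots z_r\Sigma_1(z).$$
By Lemma (2.5)(2),
$$I_1=\delta_12^{1-r}\int\mu(y)v(y)\,dy+o(1).$$
Here $v(y)\ll(R+|y|)^r$ is the volume of
$$\{p\in\mathbb R_{\ge0}^r\mid n_j\bar p-p_j\le\alpha_j\text{ for all }j\},\qquad\alpha_j=2T_j-n_j\bar y+y_j.$$
For $|y|\le\epsilon R$, and with $\theta=(2,3,4)$ if $r=3$, this volume is respectively
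$$\frac{\alpha_1}2,\qquad\frac{\alpha_1\alpha_2}2-\frac{\alpha_1^2}4,\qquad\frac{\alpha_1^2\alpha_2}2-\frac{\alpha_1^3}6-\frac{(\alpha_1+\alpha_2-\alpha_3)^3}{12}.$$
In the last case $\alpha_1<\alpha_2<\alpha_3<\alpha_1+\alpha_2$. The section at height $p_3\in[0,\alpha_1]$ is a rectangle with sides $\alpha_1-p_3$ and $\alpha_2-p_3$, less a triangle with legs $\max(0,\alpha_1+\alpha_2-\alpha_3-2p_3)$.

Since $\mu$ decays exponentially, we may use these polynomials for all $y$. The constant term is obtained by setting $T=0$, replacing $y_j$ by $-\partial_j$, and applying the result to $z_1\cdots z_r\Sigma_1(z)$ at $0$. The three polynomials become $\partial_1$, $\ \partial_1\partial_2+\frac14\partial_2^2$, and
$$\partial_1\partial_2\partial_3+\tfrac12(\partial_1\partial_2^2+\partial_1\partial_3^2+\partial_2\partial_3^2)-\tfrac16\partial_2^3-\tfrac13\partial_3^3.$$
Multiplying by $2^{1-r}$, and symmetrizing if $r=3$, gives $\mathcal D$. Q.E.D.

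**Proposition (3.4)** $\operatorname{CT}I_2=\delta_2\operatorname{Res}_{w=0}w^{-r}\Sigma_2(2+w)$.

*Proof.* Unfold to $B$. The element $n(u)$ acts trivially on $Y_2$, and $t$ acts by $y=t_0\mathrm N(t_2)$, with $|y|=e^{-\bar h}$. For fixed $|y|$, the conditions $h_j\le T_j$ define a simplex. So Lemma (2.5)(2) gives
$$I_2=\delta_2\int_{\mathbb A^\times}\omega_1(y)\Phi(0,0,0,y)|y|^2\frac{(\bar T+\log|y|)^{r-1}}{(r-1)!}\,d^\times y+o(1).$$
The range $\log|y|<-\bar T$ contributes $o(1)$ here, since $\Sigma_2$ converges absolutely for $\operatorname{Re}(s)>1$. Now set $T=0$. Q.E.D.

**Proposition (3.5)** $\operatorname{CT}I_{3j}=\delta_{3j}\operatorname{Res}_{w=0}w^{-1}\Sigma_{3j}(2+w)$.

*Proof.* Put $h'=\bar h-h_j$. If $\det y\ne0$, then either $y_{11}=0$ and both off-diagonal entries are non-zero, or $y_{11}\ne0$. By (2.1), on a Siegel set of $G'$ and for any $N,N'\ge1$,
$$\Theta_{Y_{3j}}(|\Phi_\lambda|,g')\ll\lambda^{-2N}(1+\lambda^{-1}e^{h'})+(\lambda e^{h'})^{-N'}(1+\lambda^{-1}e^{h'})^3.\tag{3.6}$$
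The measure has density $e^{-2h'}$. So $\vartheta_j(\lambda)$ converges, and decreases rapidly as $\lambda\to\infty$.

Take constant terms in the analogue of (2.6) for $(G',W_j)$. The matrices of rank one are handled exactly as in Proposition (3.4), with $r-1$ in place of $r$. We find, as $\lambda\to0$,
$$\vartheta_j(\lambda)=c_0\lambda^{-4}+\lambda^{-2}p(\log\lambda)+c_1+O(\lambda^N),\qquad\deg p\le r-2.$$
This proves our assertion about $\Sigma_{3j}$. It also gives
$$\int_{e^{-T_j}}^\infty\lambda^2\vartheta_j(\lambda)\,d^\times\lambda=\tfrac12c_0e^{2T_j}+q(T_j)+o(1),\tag{3.7}$$
where $q$ is a polynomial and $q(0)$ is the constant Laurent coefficient of $\Sigma_{3j}$ at $2$.

Now unfold $I_{3j}$. The $j$-th Borel subgroup acts on $Y_{3j}$ through its second diagonal entry. So Lemma (2.5)(2) gives
$$I_{3j}=\delta_{3j}\int_{e^{-T_j}}^\infty\lambda^2\int\omega(g')\prod_{i\ne j}(1-C_i(g'))\,\Theta_{Y_{3j}}(\Phi_\lambda,g')\,dg'\,d^\times\lambda+o(1),$$
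where $C_i=1-F_i$. We expand the product. The term $1$ gives (3.7).

The term $\prod_{i\ne j}C_i$ is supported where $h_i>T_i$ for all $i\ne j$. By our choice of $\theta$, $\sum_{i\ne j}T_i\ge T_j+R$. The first term of (3.6), with $N=1$ for $\lambda\le1$ and $N=2$ otherwise, therefore contributes $O(e^{-R})$. The second contributes $O(e^{(C-N')R})$ for large $N'$, with $C$ independent of $N'$. Both are $o(1)$.

If $r=3$, there remain the terms with a single $C_i$. Let $l$ be the third index, so that $g'y=t_0g_iy\,{}^tg_l$. Unfold the sum over $y\in\mathrm{GL}(2)_k$ against the integral over $g_l$. The result depends on $g_i$ only through a character of $\det g_i$. By Lemma (2.5)(1), this term is (3.7) times a constant multiple of $e^{-2T_i}$. Since $\theta_i\ne\theta_j$, its constant term is zero. Q.E.D.

**Proposition (3.8)** $\operatorname{CT}I_i=J_i(\Phi,\omega)$ *for* $i=4,5$.

*Proof.* We have $I_i=\frac12\int_{G^0_{\mathbb A}/M_{ik}}\omega F\,\Theta_{Y_i}\,dg$.

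For $i=4$, write $g=\kappa n(u)t$. The element $t(h)$ multiplies the two coordinates of $Y_4$ by $\underline{e^{\pm m}}$, where $m=h_2+\dots+h_r-h_1$. By Lemmas (2.3) and (2.5)(3), the range $|m|+\bar\ell>\epsilon R$ contributes $o(1)$. In the remaining range $F$ is the characteristic function of the box in Lemma (2.5)(3).

The norm one part of the torus maps onto $(\mathbb A^1)^2$ through the two multipliers $b,c$. The character $\omega$ factors through this map exactly when $\delta_4=1$, and then it is $\chi(bc)$. So we obtain the integral $J_4$, with $\varphi$ replaced by the volume of the section of the box on which $m$ is fixed.

This section is $\prod_{j\ge2}[-T_j-\ell_j,T_j]$, less the two corners where $h_1>T_1$ and $h_1<-T_1-\ell_1$. Put
$$T_*=T_2+\dots+T_r-T_1,\qquad m^*=\ell_1-\ell_2-\dots-\ell_r-m.$$
Since $0<T_*<2T_j$ for $j\ge2$, both corners are simplices, and the volume is
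$$\prod_{j\ge2}(2T_j+\ell_j)-\frac{(T_*-m)^{r-1}+(T_*-m^*)^{r-1}}{(r-1)!}.$$
By Lemma (2.3), we may use this weight everywhere, with error $o(1)$.

The resulting integral is over $G^0_{\mathbb A}$ modulo $M_{4k}\{t(h)\mid m=0\}$. Right translation by $\tau$ preserves its measure, $\omega$ and $\Theta_{Y_4}$. Since
$$m(g)=\log\|g_1f_2\|-\sum_{j\ge2}\log\|g_jf_2\|,$$
we have $m(g\tau)=m^*(g)$. So $m^*$ may be replaced by $m$. Setting $T=0$ now gives $\varphi$.

For $i=5$, write only $g_2$ as $\kappa n(u)t$. The variable $h_2$ acts trivially on $Y_5$. Take the norm one torus variables in compact sets of representatives, and unfold the sum over $Y_5$ against $g_1$. This gives a variable $\xi\in\mathrm{GL}(2)^0_{\mathbb A}$ with $\|g_1\|\ll\|\xi\|$ and $\det\xi=t_0^2\det g_1\,\mathrm N_{E_2/k}(\det t)$.

Thus $F_1=1$ if $\log\|\xi\|\le T_1-C$. The integral of $F_2$ over $h_2$ is at most $2T_2+\ell_2$, with equality if $\ell_2\le T_2-C$. By Lemma (2.3), $I_5$ is, up to $o(1)$, the integral $J_5$ with weight $2T_2+\ell_2$. Q.E.D.

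Let $J_{\rm ad}=J+J_4+J_5$. Let $U(\Phi,\omega)$ be the sum of $\delta_\#\mathfrak V\Phi(0)$ and the expressions in Propositions (3.3)–(3.5). Applying (2.6) to $\Phi_\lambda$, we get
$$(J_{\rm ad}+U)(\Phi_\lambda,\omega)=\lambda^{-8}(J_{\rm ad}+U)\big((\widehat\Phi)_{1/\lambda},\omega^{-1}\big).$$
Replacing $\Phi$ by $\Phi_\lambda$ multiplies $\Sigma_1(z)$ by $\lambda^{-4-\sum n_jz_j}$, and multiplies $\Sigma_2(s),\Sigma_{3j}(s)$ by $\lambda^{-s}$. Therefore, for large $\operatorname{Re}(s)$,
$$\int_0^1\lambda^sU(\Phi_\lambda,\omega)\,d^\times\lambda=\Pi(\Phi,\omega,s),$$
$$\int_0^1\lambda^{s-8}U\big((\widehat\Phi)_{1/\lambda},\omega^{-1}\big)\,d^\times\lambda=-\Pi(\widehat\Phi,\omega^{-1},8-s).$$
Integrating the identity against $\lambda^sd^\times\lambda$ over $(0,1]$ proves Theorem (3.2). Q.E.D.

**Remark (3.9)** For $r=1$ we have $Z_{\rm ad}=Z$, and evaluating $\partial_1$ gives Theorem (3.6) of [15]. For $r=3$ and $\omega=1$, the coefficient of $(s-4)^{-4}$ is $-6$ times the integral of $\Phi$ over the subspace $a=b=0$, because this subspace is its own annihilator. So the pole of order four does occur.

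## §4 The continuation of the unadjusted zeta function

Let $r\ge2$. If $\delta_4=0$, then $Z=Z_{\rm ad}$. So suppose $\omega=\chi\circ\nu$. Let $A^0(s)$ be $A_4+A_5$ with the weights $\varphi$ and $\ell_2$ replaced by $1$. It is a sum of Tate and Godement–Jacquet integrals, hence meromorphic on $\mathbb C$.

Choose a finite set $S$ of places, containing the infinite ones, with the following properties. Outside $S$, $E$ and $\chi$ are unramified, our basis of $E_2$ is an integral basis, and $\Phi$ is the characteristic function of the integral points. For $v\notin S$, let $q$ be the order of the residue field, $\pi$ a uniformizer, and $X_i=\chi_v(\pi)q^{i-s/2}$. Put
$$P(s)=\begin{cases}\displaystyle2\sum_{v\notin S,\ v\text{ inert in }E_2}\frac{(X_1-X_0)\log q}{(1-X_0)(1-X_1)}&(r=2),\\[3ex]\displaystyle\sum_{v\notin S}\frac{(X_1+X_0)\log^2q}{(1-X_0)(1-X_1)}&(r=3).\end{cases}$$

**Theorem (4.1)** (1) *The function $Z(\Phi,\omega,s)+A^0(s)P(s)$ continues meromorphically to $\mathbb C$. The functions $P$ and $Z$ continue meromorphically to $\operatorname{Re}(s)>2$.*

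(2) *Suppose $A^0$ is not identically zero. If $r=3$ and $\chi$ has finite order, every point of the line $\operatorname{Re}(s)=2$ is a limit of poles of $Z$. If $r=2$ and $\chi=1$, then $Z$ has a pole at $s=2+2^{-l}$ for every large integer $l$.*

*Proof.* By Theorem (3.2), the first assertion says that $A_4+A_5-A^0P$ is meromorphic on $\mathbb C$. Write $m$ and $\ell_j$ as sums of their local components, and separate the places in $S$ from the others.

For the places in $S$ we use the following theorem on local zeta functions in several variables [2], [7]. The integral of a Schwartz–Bruhat function against a product $\prod\chi_i(Q_i)|Q_i|^{z_i}$, where the $Q_i$ are non-zero polynomials over local fields of characteristic zero, continues meromorphically in all the $z_i$. Norms of polynomial vectors $Q$ may also be used. At infinite places they are powers of real polynomials. At finite places $\|Q\|^z$ is $\int|y\cdot Q|^zdy$, taken over integral vectors $y$, up to a meromorphic factor.

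In the coordinates $(b,w,c)$ and $(\xi,w)$ of the proof of Lemma (2.3), each local factor of $e^m$ and $e^{\ell_j}$ is a product of powers of such norms. So the integrals over $S$, weighted by monomials in the local components of $m$ and $\ell_j$, are derivatives at $z=0$ of meromorphic functions of $(s,z)$. These functions are holomorphic near $z=0$ for large $\operatorname{Re}(s)$. Hence the derivatives are meromorphic in $s\in\mathbb C$.

Let $v\notin S$. In (2.4), the locus $\operatorname{ord}b=n$, $\operatorname{ord}c=n'$ has mass $X_2^nX_1^{n'}$ for $n,n'\ge0$. On it, $u'$ is uniformly distributed in $\pi^{-n}\mathcal O_{E',v}$. The unweighted local factor is thus $(1-X_1)^{-1}(1-X_2)^{-1}$. Let $\langle\cdot\rangle$ denote a weighted local integral divided by this factor. Since $m_v=\frac12(n'-n)\log q$,
$$\langle m_v\rangle=\frac{\log q}2\Big(\frac{X_1}{1-X_1}-\frac{X_2}{1-X_2}\Big),\qquad\langle m_v^2\rangle-\langle m_v\rangle^2=\frac{\log^2q}4\sum_{i=1}^2\frac{X_i}{(1-X_i)^2}.$$
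In an unramified extension of degree $f$, the mean of $\log\|(1,u)\|$ over $\pi^{-n}\mathcal O$ is
$$f\log q\,\Big(n-\frac{1-q^{-fn}}{q^f-1}\Big).$$
Summing geometric series, we get for $j\ge2$
$$\langle\ell_{j,v}\rangle=n_j\log q\,\Big(\frac{X_2}{1-X_2}-\frac{X_{2-f}}{1-X_{2-f}}\Big),\tag{4.2}$$
where $f=1$ if $v$ splits in $E'$ and $f=2$ otherwise.

If $r=3$, then $u_2,u_3$ are independent for fixed $n$. So $\langle\ell_{2,v}\ell_{3,v}\rangle-\langle\ell_{2,v}\rangle\langle\ell_{3,v}\rangle$ is $\log^2q$ times the variance of $n+q^{-n}/(q-1)$. This variance is
$$\begin{aligned}&\frac{X_2}{(1-X_2)^2}-\frac{2X_1}{(1-X_1)^2}+\frac{X_0-X_1^2}{(1-X_0)(1-X_1)^2}\\&\qquad=\frac{X_2}{(1-X_2)^2}-\frac{3X_1}{(1-X_1)^2}+\frac{X_0+X_1}{(1-X_0)(1-X_1)}.\end{aligned}\tag{4.3}$$

The unweighted factor and (4.2) are the same for $A_5$. Indeed, fix $u$, and let $e\ge0$ be minimal with $\pi^eu$ integral. The integral matrices $\xi$ with $\operatorname{Tr}(u\xi)$ integral form a set $\mathrm M_2(\mathcal O_v)\gamma$ with $\operatorname{ord}\det\gamma=e$. So the integral over $\xi$ is $X_0^e(1-X_0)^{-1}(1-X_1)^{-1}$. This is also the integral over $b,c$ in (2.4).

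For sums over $v\notin S$, means add, and so do covariances. The series
$$\sum_v\frac{X_i\log q}{1-X_i},\qquad\sum_v\frac{X_i\log^2q}{(1-X_i)^2}$$
are $-(\log L^S)'$ and $(\log L^S)''$ at $(s/2-i,\chi)$, where $L^S$ is the partial Hecke $L$-function. They are meromorphic on $\mathbb C$. After these terms are removed, the sum of (4.2) for $r=2$, or of $\log^2q$ times (4.3) for $r=3$, is $P(s)$. It occurs multiplied by the unweighted integral $A^0$. This proves the first assertion.

Put $w=s/2-1$, and let $P_0$ be obtained from $P$ by setting $X_0=0$. Then $P-P_0$ is holomorphic for $\operatorname{Re}(w)>0$. We expand $P_0$ in the manner of Landau–Walfisz [5] and Kurokawa [4].

Let $c(n)=\prod_{p\mid n}(1-p)$, so that $\sum_{nn'=N}c(n)n'=1$ for all $N$. For $r=3$ this gives
$$P_0=\sum_{n\ge1}c(n)\,(\log L^S)''(nw,\chi^n).\tag{4.4}$$
For $r=2$, let $\eta$ be the quadratic character of $E_2/k$. The identity $X/(1-X)=\sum_{i\ge0}X^{2^i}/(1-X^{2^{i+1}})$ gives
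$$P_0=\sum_{i\ge0}\Big((\log L^S)'(2^iw,\chi^{2^i}\eta)-(\log L^S)'(2^iw,\chi^{2^i})\Big).\tag{4.5}$$
The tails of both series converge uniformly on compact subsets of $\operatorname{Re}(w)>0$. This completes the proof of (1).

In a bounded set, $A^0$ has only finitely many zeros and poles, and $Z+A^0P$ has only finitely many poles. So it suffices to prove (2) for $P_0$.

Let $r=3$, and let $I$ be a compact interval of positive length with $0\notin I$. There are finitely many characters $\chi^p$. By the Riemann–von Mangoldt formula and the functional equation, for every large prime $p$ the function $L^S(\cdot,\chi^p)$ has a zero $\rho$ with $\frac12\le\operatorname{Re}\rho<1$ and $\operatorname{Im}\rho\in pI$. Its order is $O(p\log p)$, so it is not divisible by $p^2$. By (4.4), the coefficient of $(w-\rho/p)^{-2}$ in $P_0$ is
$$-\sum_{n<2p}\frac{c(n)}{n^2}\operatorname{ord}_{n\rho/p}L^S(\cdot,\chi^n).$$
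The term $n=p$ is not $p$-integral, while all the others are. Hence $\rho/p$ is a pole. As $p\to\infty$ these poles accumulate at a point of $\sqrt{-1}\,I$. Since $I$ is arbitrary, every point of $\operatorname{Re}(w)=0$ is a limit of poles.

Let $r=2$ and $\chi=1$, and let $e(y)$ be the order of $L^S(\cdot,\eta)/L^S(\cdot,1)$ at $y$. By (4.5), $2^l$ times the residue of $P_0$ at $w=2^{-l}$ is $\sum_{i=0}^l2^ie(2^{-i})$. This integer is odd, because $e(1)=1$. So every $w=2^{-l}$ is a pole. Q.E.D.

**Remark (4.6)** If $\omega=1$, $\Phi\ge0$ and $\Phi(0)>0$, then $A^0(s)>0$ for large real $s$. Consequently, $Z(\Phi,\omega,s)$ continues meromorphically to $\mathbb C$ for all $\Phi$ and $\omega$ if and only if $E$ is a field. For $r=2$ we do not decide whether the whole line $\operatorname{Re}(s)=2$ is a natural boundary.
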